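\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of Weiner's theorem on quasi-orthogonal decompositions,
and an extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weiner proved that a quasi-orthogonal decomposition of $M_{n^2}(\CC)$ into
maximal abelian subalgebras and factors isomorphic to $M_n(\CC)$ cannot have
exactly one or exactly three factors. We give a self-contained proof of about
a page. Its main step is to project the identity $(xy)z=x(yz)$ onto a
subalgebra. By a separate short argument we also exclude every odd number of
factors up to $n+1$.
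\end{abstract}

\section{Introduction}

Write $M_N=M_N(\CC)$, with normalized trace $\tau=\frac1N\Tr$, inner product
$\langle x,y\rangle=\tau(x^*y)$ and norm $\|x\|=\langle x,x\rangle^{1/2}$.
A \emph{subalgebra} always means a $*$-subalgebra containing $\one$, and a
\emph{MASA} is a maximal abelian subalgebra. The commutant of $A$ is $A'$.
Two subalgebras are \emph{quasi-orthogonal} if their traceless parts are
orthogonal. Equivalently, $\tau(ab)=\tau(a)\tau(b)$ for all $a$ in the first
and $b$ in the second. A \emph{quasi-orthogonal decomposition} of $M_N$ is a
family of pairwise quasi-orthogonal subalgebras that spans $M_N$.
Throughout, $n\ge2$.

\begin{theorem}[Weiner {\cite[Theorem 3.7]{W}}]\label{main}
There is no quasi-orthogonal decomposition of $M_{n^2}$ into MASAs and factors
isomorphic to $M_n$ in which the number of factors is $1$ or $3$.
\end{theorem}

\paragraph{Previous results.}
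For $n=2$, Petz, Sz\'ant\'o and Weiner \cite[Theorem 6]{PSW} showed that the
possible numbers of factors are $0$, $2$ and $4$. Five factors had been
excluded by Petz and Kahn \cite{PK}.

For general $n$, the only proof of Theorem~\ref{main} known to us is the
original one. It has three steps.
\begin{enumerate}
\item A theorem of Ohno and Petz \cite[Proposition 2]{OP} places the commutant
of each factor in the span of the other factors.
\item A subalgebra contained in the sum of two quasi-orthogonal subalgebras,
but in neither summand, is shown to be two-dimensional
\cite[Lemmas 3.3--3.5 and Theorem 3.6]{W}.
\item A parity argument finishes the proof.
\end{enumerate}
Most of the work is in step 2. It uses orthogonality of mixed products,
multiplicativity of their norms, a lemma on intersections, an anticommutation
lemma, a dimension count, and a fourth-order trace computation.

Sz\'ant\'o \cite{S} later constructed decompositions of $M_{p^2}$, for odd
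primes $p$, with $p-1$ or $p+1$ factors according to the residue of $p$ modulo
$4$. He also proved that in $M_{n^2}$ at least $n+1$ quasi-orthogonal copies of
$M_n$ are needed for their span to contain a MASA, and likewise with the two
types exchanged. Nietert, Szil\'agyi and Weiner \cite{NSW} proved that a
rank-one projection in the span of at most $\sqrt N$ quasi-orthogonal MASAs of
$M_N$ belongs to one of them.

\paragraph{What is new.}
We keep Weiner's outline, but replace the whole of step 2 by one application of
associativity (Lemma~\ref{two}). The conclusion is the same. Of the six
ingredients just listed, only the first is still used, in the one-line identity
\eqref{product}. The Ohno--Petz theorem is not needed either. In its place we use
a known fact about maximally entangled vectors (Lemma~\ref{comm}; see
\cite[Corollary 1]{S} and \cite{We}), whose short proof we include.
Section~\ref{short} is the complete proof of Theorem~\ref{main}.

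Section~\ref{more}, which is not needed for Theorem~\ref{main}, proves the
following stronger statement. To our knowledge it is new.

\begin{theorem}\label{strong}
Suppose a quasi-orthogonal decomposition of $M_{n^2}$ consists of MASAs and
$k\le n+1$ factors isomorphic to $M_n$. Then the factors fall into pairs
$\{B,B'\}$. In particular, $k$ is even.
\end{theorem}

For example, five factors are impossible for all $n\ge4$, and seven for all
$n\ge6$.

\section{Proof of Theorem~\ref{main}}\label{short}

Let $E_A$ be the orthogonal projection onto a subalgebra $A$. Both $A$ and
$A^\perp$ are invariant under left and right multiplication by $A$, so
\begin{equation}\label{module}
E_A(ax)=aE_A(x),\qquad E_A(xa)=E_A(x)a\qquad(a\in A,\ x\in M_N).
\end{equation}

\begin{lemma}\label{two}
Let $A,B\subset M_N$ be quasi-orthogonal subalgebras. If a subalgebra
$C\subset A+B$ is contained in neither $A$ nor $B$, then $\dim C=2$.
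\end{lemma}

\begin{proof}
Write each $x\in A+B$ uniquely as $x=\tau(x)\one+x_A+x_B$, with $x_A\in A$ and
$x_B\in B$ traceless. Put $E=E_A$. Then $x=E(x)+x_B$, and $E(b)=\tau(b)\one$
for $b\in B$. Expanding $xy$ and using \eqref{module} gives
\begin{equation}\label{product}
E(xy)=E(x)E(y)+\tau(x_By_B)\one\qquad(x,y\in A+B).
\end{equation}
Let $x,y,z\in C$. Since $xy$ and $yz$ lie in $A+B$, we can apply
\eqref{product} twice to each bracketing of $xyz$. Modulo $\CC\one$,
\begin{align*}
E((xy)z)&\equiv E(x)E(y)E(z)+\tau(x_By_B)\,E(z),\\
E(x(yz))&\equiv E(x)E(y)E(z)+\tau(y_Bz_B)\,E(x).
\end{align*}
Subtract, take traceless parts, and put $y=x^*$. The result is
\begin{equation}\label{key}
\|x_B\|^2\,z_A=\langle x_B,z_B\rangle\,x_A\qquad(x,z\in C).
\end{equation}

A vector space is not the union of two proper subspaces, so we can fix $x\in C$
outside $A\cup B$. Then $x_A\ne0$ and $x_B\ne0$. Let $z\in C$. By \eqref{key}
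with $A$ and $B$ exchanged, $z_B=\mu x_B$ for some $\mu\in\CC$. Then
\eqref{key} itself gives $z_A=\mu x_A$. Hence $C=\CC\one+\CC x$.
\end{proof}

\begin{lemma}\label{comm}
Let $B\subset M_{n^2}$ be a subalgebra isomorphic to $M_n$. Then $B'\cong M_n$
is quasi-orthogonal to $B$, and to every MASA that is quasi-orthogonal to $B$.
\end{lemma}

\begin{proof}
After a unitary conjugation, $B=M_n\otimes\one$ and $B'=\one\otimes M_n$. These
are quasi-orthogonal because $\Tr(b\otimes c)=\Tr(b)\Tr(c)$.

Identify $\CC^n\otimes\CC^n$ with the $n\times n$ matrices, with inner product
$\Tr(v^*w)$, so that $B$ acts by left multiplications and $B'$ by right
multiplications. A MASA is spanned by the projections onto the vectors $v$ of
an orthonormal basis. It is quasi-orthogonal to $B$ exactly when each such $v$
satisfies $\Tr(v^*bv)=\frac1n\Tr(b)$ for all $b\in M_n$, that is,
$vv^*=\frac1n\one$. In the same way, it is quasi-orthogonal to $B'$ exactly
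when each $v$ satisfies $v^*v=\frac1n\one$. For a square matrix these two
conditions are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B_1,\dots,B_k$ be the factors of a decomposition. The traceless part of
$M_{n^2}$ is the orthogonal sum of the traceless parts of the members of the
decomposition. Hence Lemma~\ref{comm} gives
\begin{equation}\label{span}
B_i'\subset\CC\one+\sum_{j\ne i}B_j\qquad(1\le i\le k).
\end{equation}
Since $\dim B_i'=n^2\ge4$, this excludes $k=1$. If $k=3$, then Lemma~\ref{two}
gives $B_i'\subset B_j$ for some $j\ne i$, and $B_i'=B_j$ by dimension. So
$B\mapsto B'$ is an involution without fixed points on a set of three elements,
which is impossible.
\end{proof}

\section{Up to $n+1$ factors}\label{more}

To prove Theorem~\ref{strong} we replace Lemma~\ref{two} by the following
analogue, for factors, of the rigidity theorem of \cite{NSW}.

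\begin{proposition}\label{rigid}
Let $A_1,\dots,A_m,C\subset M_N$ be subalgebras isomorphic to $M_n$, where
$1\le m\le n$ and the $A_j$ are pairwise quasi-orthogonal. If
$C\subset A_1+\dots+A_m$, then $C=A_j$ for some $j$.
\end{proposition}

From \cite{NSW} we take the idea of squaring a projection and using
Cauchy--Schwarz to restrict the spectrum of one of its components. We apply it
to the normalized Choi matrix \cite{C} of $C$, a single projection that encodes
the whole algebra.

\begin{proof}
Work in $M_N\otimes M_n$, whose normalized trace we also call $\tau$. Put
$t=1/n^2$. Let
\[
E_j=E_{A_j}\otimes\mathrm{id},\qquad T=E_{\CC\one}\otimes\mathrm{id}
\]
be the orthogonal projections onto $A_j\otimes M_n$ and $\one\otimes M_n$.
They are normalized partial traces, so they are positive and preserve $\tau$.
We have $TE_j=T$. Quasi-orthogonality says that $E_i=T$ on $A_j\otimes M_n$
whenever $i\ne j$.

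\emph{A large eigenvalue.}
Let $c_{rs}$ and $e_{rs}$ be matrix units of $C$ and of $M_n$. Then
\[
P=\frac1n\sum_{r,s=1}^n c_{rs}\otimes e_{rs}
\]
satisfies $P=P^*=P^2$ and $T(P)=t\one$. The elements $a_j=E_j(P)-t\one$ are
self-adjoint, and $T(a_j)=0$. Since $C\subset A_1+\dots+A_m$,
\[
P=t\one+\sum_{j=1}^m a_j\le\sum_{j=1}^m E_j(P).
\]
As $P$ has the eigenvalue $1$, some $E_j(P)$ has an eigenvalue $\lambda\ge1/m$.
Say it is $\rho=E_1(P)$. Note that $0\le\rho\le\one$ and $T(\rho)=t\one$.
Diagonalizing $\rho$ in $A_1\otimes M_n\cong M_{n^2}$, we find a minimal
projection $q$ of this algebra with
\[
\rho q=\lambda q,\qquad \rho^2\ge\lambda^2q,\qquad \tau(q)=t.
\]

\emph{This eigenvalue is $1$.}
Put $y=P-\rho=a_2+\dots+a_m$. From $P^2=P$ and \eqref{module} we get
$E_1(y^2)=\rho-\rho^2$. Also
\[
(m-1)\sum_{j\ge2}a_j^2-y^2=\sum_{2\le i<j\le m}(a_i-a_j)^2\ge0.
\]
Applying $E_1$ to this inequality gives
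\begin{equation}\label{cs}
\rho-\rho^2\le(m-1)\sum_{j\ge2}T(a_j^2).
\end{equation}
For $i\ne j$ we have $E_i(a_ia_j)=a_iT(a_j)=0$, and hence $T(a_ia_j)=0$.
Therefore
\begin{equation}\label{sum}
\sum_{j\ge2}T(a_j^2)=T(y^2)=T(\rho-\rho^2)\le t\one-\lambda^2T(q).
\end{equation}
Combine \eqref{cs} with \eqref{sum} and apply the positive functional
$x\mapsto\tau(qx)$. Since $\tau(qT(q))=\|T(q)\|^2\ge\tau(T(q))^2=t^2$, we obtain
\[
t\,\lambda(1-\lambda)\le(m-1)\,t^2(1-\lambda^2).
\]
If $\lambda<1$, dividing by $t^2\lambda(1-\lambda)$ gives
\[
n^2\le(m-1)\Bigl(1+\frac1\lambda\Bigr)\le m^2-1,
\]
contrary to $m\le n$. So $\lambda=1$.

It follows that $\|y\|^2=\tau(\rho)-\tau(\rho^2)\le t-\tau(q)=0$. Thus
$P=\rho\in A_1\otimes M_n$. Every $c_{rs}$ therefore lies in $A_1$, and $C=A_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
There is nothing to prove for $k=0$, and \eqref{span} excludes $k=1$. For
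$2\le k\le n+1$, apply Proposition~\ref{rigid} to \eqref{span}, with $C=B_i'$
and $m=k-1$. Each $B_i'$ equals some $B_j$ with $j\ne i$. Since $B_i''=B_i$,
the factors fall into pairs.
\end{proof}

\paragraph{Remark.}
The pairing can fail when $k=n+2$. Take $n=2$, let $X,Y,Z$ be the Pauli
matrices, and write $UV$ for $U\otimes V$. Together with the identity, the
triples
\begin{gather*}
\{XI,YI,ZI\},\quad \{IX,XY,XZ\},\quad \{IY,YZ,YX\},\quad \{IZ,ZX,ZY\},\\
\{XX,YY,ZZ\}
\end{gather*}
span four factors and one MASA, which form a quasi-orthogonal decomposition of
$M_4$. The commutant of the first factor is spanned by $II,IX,IY,IZ$. It lies
in the sum of the other three factors and equals none of them. We do not know
whether $k=n+2$ can occur for some odd $n$.

\end{document}
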